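\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Vloc}{V_{\textup{loc}}}
\newcommand{\av}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of a non-homogeneous local $Tb$ theorem]{A short proof of the non-homogeneous local $Tb$ theorem for square functions with $L^q$ testing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martikainen and Mourgoglou showed that a vertical square function on a non-homogeneous measure space is bounded on $L^q$, $q \in (1,2)$, if it satisfies local $L^q$ testing conditions. We give a short proof of their theorem, under the same hypotheses. It consists of a pointwise estimate for the Coifman--Meyer remainder and a stopping time with a single stopping condition. Neither a $T1$ theorem nor twisted martingale differences are needed.
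\end{abstract}

\maketitle

\section{Introduction}
This note is about the vertical square function
\begin{displaymath}
Vf(x) = \Big( \int_0^{\infty} |\theta_t f(x)|^2 \,\frac{dt}{t} \Big)^{1/2}, \qquad \theta_t f(x) = \int_{\R^n} s_t(x,y) f(y)\,d\mu(y).
\end{displaymath}
We fix $m, \alpha > 0$. The Borel measure $\mu$ on $\R^n$ may be non-doubling, and has the growth
\begin{equation}\label{eq:growth}
\mu(B(x,r)) \lesssim r^m, \qquad x \in \R^n,\ r > 0.
\end{equation}
The kernel is a measurable function of $(x,y,t)$ such that
\begin{equation}\label{eq:size}
|s_t(x,y)| \lesssim \frac{t^{\alpha}}{(t+|x-y|)^{m+\alpha}}
\end{equation}
and, for $|y-z| < t/2$,
\begin{equation}\label{eq:hol}
|s_t(x,y) - s_t(x,z)| \lesssim \frac{|y-z|^{\alpha}}{(t+|x-y|)^{m+\alpha}}.
\end{equation}

Our aim is a simple proof of the main theorem of Martikainen and Mourgoglou \cite{MM2}, which reads as follows in its quantitative form.

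\begin{thm}\label{thm:main}
Let $q \in (1,2]$ and $A, \Vloc < \infty$. Suppose that each cube $Q \subset \R^n$ carries a function $b_Q$ with these properties:
\begin{itemize}
\item[(1)] $b_Q$ vanishes outside $Q$;
\item[(2)] $\int_Q b_Q\,d\mu = \mu(Q)$;
\item[(3)] $\|b_Q\|_{L^q(\mu)} \le A \mu(Q)^{1/q}$;
\item[(4)] $\displaystyle \int_Q \Big( \int_0^{\ell(Q)} |\theta_t b_Q(x)|^2 \,\frac{dt}{t} \Big)^{q/2} d\mu(x) \le \Vloc^q\, \mu(Q)$.
\end{itemize}
Then
\begin{displaymath}
\|V\|_{L^q(\mu) \to L^q(\mu)} \lesssim 1 + \Vloc.
\end{displaymath}
The implicit constant depends only on $n$, $m$, $\alpha$, $q$, $A$ and the constants in \eqref{eq:growth}--\eqref{eq:hol}.
\end{thm}

\begin{rem}
No regularity of $s_t(x,y)$ in $x$ is assumed. In this generality boundedness does not extrapolate to larger exponents, see \cite{MMO}. The endpoint $q = 2$, due to Lacey and Martikainen \cite{LM}, is included because the proof covers it without change.
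\end{rem}

Local $Tb$ theorems go back to Christ \cite{Ch} and, for non-doubling measures, to Nazarov, Treil and Volberg \cite{NTVa}. For square functions and the Lebesgue measure, $L^2$ test functions arose in the solution of the Kato problem \cite{AHLMT}, and Hofmann \cite{Ho} lowered their integrability to any $q > 1$. The papers \cite{LM} and \cite{MM2} then treated general measures. Later, Martikainen, Mourgoglou and Vuorinen \cite{MMV} found a different method, which combines a big pieces $Tb$ theorem with a good lambda inequality and allows much weaker testing conditions. The good lambda step uses H\"older continuity in $x$, so their theorem does not contain Theorem \ref{thm:main}.

The proof in \cite{MM2} begins with a $T1$ theorem in $L^q(\mu)$. To verify its hypothesis one expands a bounded function in martingale differences twisted by the $b_Q$, proves an $L^q$ inequality for the twisted martingale transforms, and estimates four sums over pairs of cubes. An a priori bound and an absorption argument finish the proof.

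These steps can be avoided. At points $(x,t)$ that are good for a dyadic grid, the difference between $\theta_t g(x)$ and $\theta_t 1(x)$ times a dyadic average of $g$ is controlled pointwise by maximal functions of the \emph{ordinary} martingale differences of $g$ (Lemma \ref{lem:pointwise}). This involves no test functions. We apply it to $f$ and to the $b_Q$, and then only have to compare the averages of $f$ with those of the $b_Q$. We do that by stopping exactly when the required comparison fails (Lemma \ref{lem:stop}). The only results we quote are the Hardy--Littlewood and Doob maximal inequalities and Burkholder's square function inequality.

Most of the ideas have earlier sources. Subtracting $\theta_t 1$ times an average is the device of Coifman and Meyer \cite{CM}. Semmes \cite{Se} used it to prove a $Tb$ theorem, and it underlies the Lebesgue measure arguments of \cite{AHLMT} and \cite{Ho}. Random grids and goodness come from Nazarov, Treil and Volberg \cite{NTV}. The averaging over good Whitney regions, of which we use a pointwise variant, is from \cite{MM} and was inspired by Hyt\"onen \cite{Hy}. Letting the stopping cubes depend on $f$ is an idea of \cite{LM}, where three stopping conditions are used. Lemma \ref{lem:FS} is the easy range of the Fefferman--Stein inequality \cite{FS}. What appears to be new is the non-homogeneous pointwise estimate, the single stopping condition, and the resulting direct proof.

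\begin{rem}
As in \cite{MM2}, one can replace $r^m$ in \eqref{eq:growth} by a positive function $\lambda(x,r)$ that is non-decreasing and doubling in $r$. The denominators in \eqref{eq:size} and \eqref{eq:hol} then become $K_t = t^{\alpha}\lambda(x,t) + |x-y|^{\alpha}\lambda(x,|x-y|)$. The proof below is unaffected: \eqref{eq:tail} holds with the denominator $K_\rho$ by the same argument, and $K_\rho \le 2K_t$ when $|x-y| \ge \rho$.
\end{rem}

\subsection{Notation}
Constants implicit in $\lesssim$ and $\approx$ depend only on the data listed in Theorem \ref{thm:main}. Balls are open, $\|\cdot\|_q$ is the norm of $L^q(\mu)$, and $q' = q/(q-1)$. Furthermore:
\begin{itemize}
\item a cube $Q$ has side length $\ell(Q)$ and centre $c_Q$;
\item $\widehat Q = Q \times (0,\ell(Q)]$ and $W_Q = Q \times (\ell(Q)/2, \ell(Q)]$;
\item $\av{g}_E = \mu(E)^{-1}\int_E g\,d\mu$, with the value $0$ if $\mu(E) = 0$;
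\item $Mg(x) = \sup_{r > 0} \av{|g|}_{B(x,r)}$ is the centred maximal function;
\item $\theta g$ is the function $(x,t) \mapsto \theta_t g(x)$.
\end{itemize}
For functions on $\R^n \times (0,\infty)$ we use the norm
\begin{displaymath}
\|h\|_X = \Big[ \int \Big( \int_0^{\infty} |h(x,t)|^2\,\frac{dt}{t} \Big)^{q/2} d\mu(x) \Big]^{1/q}.
\end{displaymath}
Thus $\|Vf\|_q = \|\theta f\|_X$, and (4) says that $\|1_{\widehat Q}\, \theta b_Q\|_X \le \Vloc\, \mu(Q)^{1/q}$.

Splitting $\R^n$ into $B(x,\rho)$ and dyadic annuli around it, we get from \eqref{eq:growth} that
\begin{equation}\label{eq:tail}
\int \frac{|g(y)|\,d\mu(y)}{(\rho + |x-y|)^{m+\alpha}} \lesssim \sum_{i \ge 0} \frac{\mu(B(x,2^i\rho))}{(2^i\rho)^{m+\alpha}}\, Mg(x) \lesssim \rho^{-\alpha} Mg(x)
\end{equation}
for all $\rho > 0$. In particular, $s_t(x,\cdot) \in L^1(\mu) \cap L^{\infty}(\mu)$. So $\theta_t 1(x)$ is well defined, and $g \mapsto \theta_t g(x)$ is a bounded functional on $L^q(\mu)$.

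\section{Structure of the proof and reduction to good points}

\subsection{A randomly translated grid}
Fix $N \in \Z$ and choose $w \in [0,2^N)^n$ uniformly at random. Put
\begin{displaymath}
\D_j = \{ w + 2^j(v + [0,1)^n) : v \in \Z^n \}, \qquad \D = \bigcup_{j \le N} \D_j.
\end{displaymath}
(Almost surely all these cubes have $\mu$-null boundaries, so it does not matter whether the cubes of Theorem \ref{thm:main} are open, closed or half-open.) The regions $W_Q$, $Q \in \D$, partition the strip $\Sigma_N = \R^n \times (0,2^N]$.

Let $c = 1/(14n)$. We call a point $(x,t) \in \Sigma_N$ \emph{good} if
\begin{equation}\label{eq:good}
B\big(x, c\sqrt{t\,\ell(P)}\big) \subset P \quad \text{for every } P \in \D \text{ with } (x,t) \in \widehat P.
\end{equation}
The set of good points is denoted by $G = G(w)$.

\begin{lem}\label{lem:good}
Each point of $\Sigma_N$ is good with probability at least $1/2$.
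\end{lem}
\begin{proof}
For $j \le N$, the position of $x$ within the cube $P \in \D_j$ that contains it is uniformly distributed. Hence $B(x,\rho) \not\subset P$ with probability at most $2n\rho 2^{-j}$. So \eqref{eq:good} fails with probability at most
\begin{displaymath}
2nc \sum_{j:\, 2^j \ge t} (t/2^j)^{1/2} \le \frac{2nc}{1 - 2^{-1/2}} < 7nc = \frac12. \qedhere
\end{displaymath}
\end{proof}

\subsection{The key inequality}
Let $f \in L^q(\mu)$. By Lemma \ref{lem:good} we have the pointwise bound $1_{\Sigma_N}|\theta f| \le 2\,\mathbb{E}_w [1_{G(w)} |\theta f|]$. Minkowski's inequality gives
\begin{displaymath}
\|1_{\Sigma_N} \theta f\|_X \le 2\, \mathbb{E}_w \|1_{G(w)} \theta f\|_X,
\end{displaymath}
and the left side increases to $\|Vf\|_q$ as $N \to \infty$. Theorem \ref{thm:main} therefore follows if we prove, uniformly in $N$ and $w$, that
\begin{equation}\label{eq:key}
\|1_G\, \theta f\|_X \lesssim (1+\Vloc)\|f\|_q.
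\end{equation}
From now on $N$ and $w$ are fixed.

For $g \in L^q(\mu)$ define the \emph{remainder} $Rg$ to be zero outside $G$, and
\begin{equation}\label{eq:R}
Rg(x,t) = \theta_t g(x) - \theta_t 1(x) \av{g}_Q, \qquad (x,t) \in G \cap W_Q,\ Q \in \D.
\end{equation}
After the preparations of Section \ref{sec:prep}, we bound $Rf$ in Section \ref{sec:rem} and the \emph{paraproduct} $1_G\,\theta f - Rf$ in Section \ref{sec:para}.

\section{Martingale differences and stopping cubes}\label{sec:prep}

\subsection{Martingale differences and maximal functions}
Set
\begin{displaymath}
E_j g = \sum_{P \in \D_j} \av{g}_P 1_P, \qquad \Delta_N g = E_N g, \qquad \Delta_j g = E_j g - E_{j+1} g \quad (j < N).
\end{displaymath}
The function $\Delta_j g$ is constant on each cube of $\D_j$. If $j < N$, it has integral zero over each cube of $\D_{j+1}$. For $g \in L^q(\mu)$ we have $g = \sum_{j \le N} \Delta_j g$ with convergence in $L^q(\mu)$.

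The following classical inequalities hold for every Radon measure on $\R^n$, with constants depending only on $n$ and $q$:
\begin{equation}\label{eq:classical}
\|Mg\|_q + \Big\| \sup_{j \le N} E_j|g| \Big\|_q + \Big\| \Big( \sum_{j \le N} |\Delta_j g|^2 \Big)^{1/2} \Big\|_q \lesssim \|g\|_q.
\end{equation}
The first is the centred maximal theorem \cite[Theorem 2.19]{Ma}. The other two are the inequalities of Doob \cite{Do} and Burkholder \cite{Bu}, applied on each cube of $\D_N$.

\begin{lem}\label{lem:FS}
For any sequence of measurable functions $g_j$,
\begin{displaymath}
\Big\| \Big( \sum_j (Mg_j)^2 \Big)^{1/2} \Big\|_q \lesssim \Big\| \Big( \sum_j |g_j|^2 \Big)^{1/2} \Big\|_q.
\end{displaymath}
\end{lem}
\begin{proof}
Let $H = (\sum_j |g_j|^2)^{1/2}$, which we may assume to be in $L^q(\mu)$. Put $h_j = |g_j|^{2/q} H^{1-2/q}$, with $h_j = 0$ where $H = 0$. Then $\sum_j h_j^q = H^q$ and $|g_j| = h_j^{q/2} H^{1-q/2}$. Since $q \le 2$, H\"older's inequality gives $Mg_j \le (Mh_j)^{q/2}(MH)^{1-q/2}$. Consequently
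\begin{displaymath}
\Big( \sum_j (Mg_j)^2 \Big)^{q/2} \le \Big( \sum_j (Mh_j)^q \Big)^{q/2} \big( (MH)^q \big)^{1-q/2} \le \sum_j (Mh_j)^q + (MH)^q.
\end{displaymath}
By \eqref{eq:classical}, the integral of the right side is $\lesssim \sum_j \|h_j\|_q^q + \|H\|_q^q = 2\|H\|_q^q$.
\end{proof}

\subsection{Stopping cubes}
Fix $f \in L^q(\mu)$. For $F \in \D$ let $\mathcal{S}(F)$ be the collection of maximal cubes $Q \in \D$, $Q \subset F$, such that
\begin{equation}\label{eq:stop}
\av{|f|}_Q > 2 \av{|f|}_F\, |\av{b_F}_Q|.
\end{equation}
By (2), the cube $F$ itself does not satisfy \eqref{eq:stop}. Define
\begin{displaymath}
\F^0 = \D_N, \qquad \F^{i+1} = \bigcup_{F \in \F^i} \mathcal{S}(F), \qquad \F = \bigcup_{i \ge 0} \F^i.
\end{displaymath}
For $Q \in \D$ we write $Q^a$ for the smallest cube of $\F$ that contains $Q$.

\begin{lem}\label{lem:stop}
If $Q \in \D$ and $Q^a = F$, then
\begin{equation}\label{eq:compare}
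|\av{f}_Q| \le 2\av{|f|}_F\, |\av{b_F}_Q|.
\end{equation}
Moreover,
\begin{equation}\label{eq:packing}
\sum_{F \in \F} \av{|f|}_F^q\, \mu(F) \lesssim \|f\|_q^q.
\end{equation}
\end{lem}
\begin{proof}
If $Q^a = F$, then $Q$ lies in no cube of $\mathcal{S}(F)$. So \eqref{eq:stop} fails, and \eqref{eq:compare} follows.

Let $F \in \F$ with $\av{|f|}_F > 0$; the other cubes do not contribute to \eqref{eq:packing}. The cubes of $\mathcal{S}(F)$ are disjoint, so \eqref{eq:stop} yields
\begin{displaymath}
\sum_{Q \in \mathcal{S}(F)} \Big| \int_Q b_F\,d\mu \Big| \le \frac{1}{2\av{|f|}_F} \sum_{Q \in \mathcal{S}(F)} \int_Q |f|\,d\mu \le \frac{\mu(F)}{2}.
\end{displaymath}
Put $U_F = F \setminus \bigcup_{Q \in \mathcal{S}(F)} Q$. From (2), H\"older's inequality and (3) we obtain
\begin{displaymath}
\frac{\mu(F)}{2} \le \int_{U_F} |b_F|\,d\mu \le A\mu(F)^{1/q}\mu(U_F)^{1/q'},
\end{displaymath}
that is, $\mu(F) \le (2A)^{q'}\mu(U_F)$. The sets $U_F$ are pairwise disjoint, and $\av{|f|}_F \le \sup_j E_j|f|$ on $U_F$. Hence the sum in \eqref{eq:packing} is at most $(2A)^{q'} \|\sup_j E_j|f|\|_q^q$, and \eqref{eq:classical} applies.
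\end{proof}

\section{The remainder}\label{sec:rem}
This is the only section that uses goodness or the continuity of the kernel.

\begin{lem}\label{lem:pointwise}
Let $g \in L^q(\mu)$ and $j, k \le N$. If $x \in \spt \mu$ and $2^{k-1} < t \le 2^k$, then
\begin{displaymath}
|R\Delta_j g(x,t)| \lesssim 2^{-\alpha|j-k|/2}\, M(\Delta_j g)(x).
\end{displaymath}
\end{lem}
\begin{proof}
We may assume that $(x,t)$ is good. Let $Q \in \D_k$ contain $x$, and write $h = \Delta_j g$.

\emph{The case $j < k$.} The integral of $h$ over each $P \in \D_{j+1}$ vanishes. Hence $\av{h}_Q = 0$ and
\begin{displaymath}
Rh(x,t) = \theta_t h(x) = \sum_{P \in \D_{j+1}} \int_P [s_t(x,y) - s_t(x,c_P)]\, h(y)\,d\mu(y).
\end{displaymath}
Here $|y - c_P| \le \sqrt{n}\, 2^j$. If $\sqrt{n}\, 2^j < t/2$, we apply \eqref{eq:hol} to the last expression. Otherwise $2^j \approx t$, and we apply \eqref{eq:size} to $\theta_t h(x)$. In both situations \eqref{eq:tail} gives
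\begin{displaymath}
|Rh(x,t)| \lesssim 2^{j\alpha} \int \frac{|h(y)|\,d\mu(y)}{(t+|x-y|)^{m+\alpha}} \lesssim (2^j/t)^{\alpha} Mh(x) \approx 2^{-\alpha(k-j)} Mh(x).
\end{displaymath}

\emph{The case $j \ge k$.} Now $h$ is constant on the cube $P \in \D_j$ that contains $Q$. Put $\rho = c\sqrt{t2^j}$. By \eqref{eq:good} we have $B(x,\rho) \subset P$, and also $Q$ contains a ball centred at $x$. Since $x \in \spt\mu$, these balls have positive measure. Therefore $\av{h}_Q = h(x)$ and $|h(x)| \le Mh(x)$, and
\begin{displaymath}
Rh(x,t) = \int s_t(x,y)[h(y) - h(x)]\,d\mu(y),
\end{displaymath}
where the integrand vanishes on $B(x,\rho)$. Outside this ball, $\rho + |x-y| \le 2(t + |x-y|)$. So \eqref{eq:size} and \eqref{eq:tail} give
\begin{align*}
|Rh(x,t)| &\lesssim t^{\alpha} \int \frac{|h(y)| + |h(x)|}{(\rho+|x-y|)^{m+\alpha}}\,d\mu(y) \\
&\lesssim (t/\rho)^{\alpha} Mh(x) \approx 2^{-\alpha(j-k)/2} Mh(x). \qedhere
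\end{align*}
\end{proof}

\begin{prop}\label{prop:R}
For every $g \in L^q(\mu)$ we have $\|Rg\|_X \lesssim \|g\|_q$.
\end{prop}
\begin{proof}
For fixed $(x,t)$, the functional $g \mapsto Rg(x,t)$ is linear and bounded on $L^q(\mu)$. Hence $Rg = \sum_{j \le N} R\Delta_j g$ pointwise. For $x \in \spt\mu$, and thus $\mu$-almost everywhere, Lemma \ref{lem:pointwise} and Young's convolution inequality on $\Z$ show that
\begin{displaymath}
\int_0^{\infty} |Rg(x,t)|^2\,\frac{dt}{t} \lesssim \sum_{k \le N} \Big( \sum_{j \le N} 2^{-\alpha|j-k|/2} M(\Delta_j g)(x) \Big)^2 \lesssim \sum_{j \le N} M(\Delta_j g)(x)^2.
\end{displaymath}
By Lemma \ref{lem:FS} and \eqref{eq:classical},
\begin{displaymath}
\|Rg\|_X \lesssim \Big\| \Big( \sum_{j \le N} |\Delta_j g|^2 \Big)^{1/2} \Big\|_q \lesssim \|g\|_q. \qedhere
\end{displaymath}
\end{proof}

\section{The paraproduct}\label{sec:para}
Let $(x,t) \in G \cap W_Q$ and $F = Q^a$, so that $(x,t) \in \widehat F$. We use \eqref{eq:R} for $f$, then \eqref{eq:compare}, and then \eqref{eq:R} for $b_F$:
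\begin{align*}
|\theta_t f(x) - Rf(x,t)| &= |\theta_t 1(x) \av{f}_Q| \\
&\le 2\av{|f|}_F\, |\theta_t 1(x) \av{b_F}_Q| = 2\av{|f|}_F\, |\theta_t b_F(x) - Rb_F(x,t)|.
\end{align*}
It follows that, at every point of the upper half-space,
\begin{displaymath}
|1_G\,\theta f - Rf|^2 \le 4\sum_{F \in \F} \av{|f|}_F^2\, \big| 1_{\widehat F}\,\theta b_F - Rb_F \big|^2.
\end{displaymath}
Integrate this with respect to $dt/t$, raise it to the power $q/2$, and integrate with respect to $\mu$. Since $q/2 \le 1$, the map $u \mapsto u^{q/2}$ is subadditive, and we get
\begin{displaymath}
\|1_G\,\theta f - Rf\|_X^q \le 2^q \sum_{F \in \F} \av{|f|}_F^q \big( \|1_{\widehat F}\,\theta b_F\|_X + \|Rb_F\|_X \big)^q.
\end{displaymath}
The first norm on the right is at most $\Vloc\,\mu(F)^{1/q}$ by (4). The second is $\lesssim \|b_F\|_q \lesssim \mu(F)^{1/q}$ by Proposition \ref{prop:R}, (1) and (3). In view of \eqref{eq:packing},
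\begin{displaymath}
\|1_G\,\theta f - Rf\|_X^q \lesssim (1+\Vloc)^q \sum_{F \in \F} \av{|f|}_F^q\, \mu(F) \lesssim (1+\Vloc)^q \|f\|_q^q.
\end{displaymath}
Proposition \ref{prop:R} also gives $\|Rf\|_X \lesssim \|f\|_q$. This proves \eqref{eq:key}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Nonlinear harmonic analysis, operator theory and P.D.E.}, Beijing Lectures in Harmonic Analysis, Ann. of Math. Stud. 112, Princeton Univ. Press, 1986, 3--45.

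\bibitem{Do} J. L. Doob, \emph{Stochastic processes}, Wiley, New York, 1953.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Ho} S. Hofmann, \emph{A local $Tb$ theorem for square functions}, Proc. Sympos. Pure Math. 79, Amer. Math. Soc., 2008, 175--185.

\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem{LM} M. T. Lacey and H. Martikainen, \emph{Local $Tb$ theorem with $L^2$ testing conditions and general measures: square functions}, J. Anal. Math. \textbf{133} (2017), 71--89; arXiv:1308.4571.

\bibitem{MM} H. Martikainen and M. Mourgoglou, \emph{Square functions with general measures}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3923--3931; arXiv:1212.3684.

\bibitem{MM2} H. Martikainen and M. Mourgoglou, \emph{Boundedness of non-homogeneous square functions and $L^q$ type testing conditions with $q \in (1,2)$}, Math. Res. Lett. \textbf{22} (2015), 1417--1457; arXiv:1401.5457.

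\bibitem{MMO} H. Martikainen, M. Mourgoglou and T. Orponen, \emph{Square functions with general measures II}, Indiana Univ. Math. J. \textbf{63} (2014), 1249--1279; arXiv:1305.6865.

\bibitem{MMV} H. Martikainen, M. Mourgoglou and E. Vuorinen, \emph{A new approach to non-homogeneous local $Tb$ theorems}, J. Anal. Math. \textbf{143} (2021), 95--121; arXiv:1511.00528.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{NTVa} F. Nazarov, S. Treil and A. Volberg, \emph{Accretive system $Tb$-theorems on nonhomogeneous spaces}, Duke Math. J. \textbf{113} (2002), 259--312.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Se} S. Semmes, \emph{Square function estimates and the $T(b)$ theorem}, Proc. Amer. Math. Soc. \textbf{110} (1990), 721--726.

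\end{thebibliography}

\end{document}
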